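\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{informal}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sym}{\mathbf{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}

\title{Smoothed Analysis of the Burer--Monteiro Method below the\\ Barvinok--Pataki Bound using Approximate Complementarity}
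\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves that noise in the cost matrix lets the Burer--Monteiro method solve the Max-Cut semidefinite program (SDP) at a rank polynomially smaller than the Barvinok--Pataki bound $\sqrt{2n}$. Take \emph{any} cost of operator norm at most one, and add Gaussian noise whose operator norm is of order $\sigma$. With high probability, at factorization rank $\tilde{\cO}(\sigma^{-1/2}n^{3/7})$, every second-order critical point solves the perturbed SDP exactly. The same quantity bounds the rank of the solution. The result extends to SDPs with prescribed diagonal blocks. The key idea is to use approximate complementarity as a counting device: a critical point is described by an approximate dual solution and a small compressed matrix. The proof has three steps: (1) move each bad cost in a direction that rewards its critical point; (2) show that this map is injective and expands volume; (3) use approximate complementarity to show that the Gaussian density cannot offset the expansion. We also show that rank of order $\sqrt n$ remains necessary when $\sigma\le n^{-1/4}/200$.
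\end{abstract}

\noindent\textbf{Key words.} Semidefinite programs, Burer--Monteiro factorization, smoothed analysis, low rank, complementary slackness.

\smallskip
\noindent\textbf{AMS subject classifications.} 90C22, 90C26, 60B20.

\section{Introduction}\label{sec:intro}

We study semidefinite programs (SDPs) with prescribed diagonal blocks:
\begin{equation}\label{P}\tag{P}
\begin{array}{ll}
\text{minimize} & \tr(CX)\\
\text{subject to} & X_{[kk]}=I_d\ \ (k=1,\dots,n/d)\quad\text{and}\quad X\succeq0 .
\end{array}
\end{equation}
Here $C$ and $X$ are symmetric $n\times n$ matrices, $d$ divides $n$, and $X_{[kk]}$ is the $k$th diagonal block of size $d$. There are $m=n(d+1)/2$ constraints. The case $d=1$ is the Max-Cut SDP. Larger $d$ gives the Orthogonal-Cut SDP, which is used to synchronize rotations.

A standard way to save memory, due to Burer \& Monteiro \cite{BM03}, is to write $X=UU^\top$ with $U\in\R^{n\times p}$ and to apply a local method to
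\begin{equation}\label{BM}\tag{BM}
\begin{array}{ll}
\text{minimize} & \tr(CUU^\top)\\
\text{subject to} & (UU^\top)_{[kk]}=I_d\ \ (k=1,\dots,n/d).
\end{array}
\end{equation}
Local methods find second-order critical points. We call \eqref{BM} \emph{benign} if $UU^\top$ solves \eqref{P} for every such point $U$.

How large must $p$ be? For \emph{generic} costs the answer is known. The Max-Cut factorization is benign for almost every $C$ when $\binom{p+1}2+p>n$, and otherwise it fails on a set of costs of positive measure \cite{BVB20,WW20}. The threshold is essentially the Barvinok--Pataki bound $\sqrt{2m}$ \cite{Bar95,Pat98}. Much smaller ranks work in practice, a gap that Waldspurger \& Waters emphasize \cite{WW20}.

A set of positive measure can be very thin, so these results leave a question open. \emph{Is rank of order $\sqrt m$ still needed when the cost is arbitrary but noisy?} The existing smoothed analyses \cite{BBJN18,PJB18,CM22} all work at or above that rank. This paper answers the question in the negative for noise of constant relative size, and for a range of polynomially small sizes.

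\subsection{The Smoothed Model}\label{sec:model}

In the spirit of Spielman \& Teng \cite{ST04}, we let
\begin{equation}\label{eq:model}
C=C_0+\sigma W,\qquad \op{C_0}\le1,\qquad 0<\sigma\le1 .
\end{equation}
The symmetric matrix $C_0$ is deterministic and otherwise arbitrary. The matrix $W$ is drawn from the Gaussian orthogonal ensemble (GOE). Its entries on and above the diagonal are independent centered Gaussians, with variance $2/n$ on the diagonal and $1/n$ elsewhere. Since $\op W\approx2$, the number $\sigma$ is the relative size of the noise. We assume no planted solution and no spectral gap.

\subsection{From Dimension Counting to Volume Comparison}

A rank-deficient second-order critical point is always optimal. So call a cost \emph{bad} if it has a second-order critical point of full rank $p$. The generic theory parametrizes the bad costs using complementary slackness, and observes that they form a null set when $\binom{p+1}2>m$.

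Below this bound we must estimate the measure of the bad set. Given a bad cost $C$ with critical point $X=UU^\top$, we form the \emph{reinforced} cost $C-G$. Here $G$ is a small positive-semidefinite matrix with the same range as $X$. We choose $G$ so that $C-G$ determines both $X$ and $C$.

The objective is nearly flat along about $p^2/4$ directions, namely those that rearrange $X$ within its own range. Reinforcement stretches each of these directions by a constant factor. If it multiplies Gaussian measure by $e^{cp^2}$, then the bad set has measure at most $e^{-cp^2}$.

\subsection{The Role of Approximate Complementarity}

The obstacle is that reinforcement also lowers the Gaussian density, typically by a factor $e^{-\Omega(n)}$. This loss is much larger than the gain $e^{cp^2}$. We must show that the stretching in the remaining directions cancels it almost exactly, and we must do so for all critical points at once. A union bound over the $np$ entries of $U$ would be too expensive for our argument.

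Ding, Yurtsever, Cevher, Tropp \& Udell \cite{DYCTU} introduced an \emph{approximate complementarity principle} in order to save storage. It says that the eigenvectors with small eigenvalues of an approximate dual slack matrix nearly span the range of the primal solution. Hence the primal solution can be rebuilt from a dual vector and a compressed matrix.

We use the same principle to shorten the union bound. We round the dual variable to a net, and we compress $G$ to the small eigenspace of the rounded slack matrix. The result is a description of $G$ with far fewer than $np$ numbers. Table~\ref{tab:plan} compares this plan with the generic argument.

\begin{table}[ht]
\centering\small
\caption{Generic and smoothed arguments}\label{tab:plan}
\begin{tabular}{|c|l|l|}
\hline
Step & \textbf{Generic costs} & \textbf{Smoothed costs}\\
\hline
1 & Parametrize the bad costs & Parametrize and reinforce the bad costs\\
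2 & The Jacobian vanishes & Reinforcement enlarges the Jacobian\\
3 & The density plays no role & Approximate complementarity controls the density\\
\hline
\end{tabular}
\end{table}

\begin{informal}[Main theorem, informal]
Draw $C$ from \eqref{eq:model}. With high probability, \eqref{BM} is benign for every
\[
p\ \ge\ p_0=\tilde{\cO}\big(\sigma^{-1/2}d^{4/7}n^{3/7}\big),
\]
and every solution of \eqref{P} has rank less than $p_0$. The tilde hides a power of $\log n$.
\end{informal}

Theorem~\ref{thm:main} is the formal version. We do not claim that the exponent $3/7$ is optimal.

\subsection{Paper Organization}

Section~\ref{sec:related} reviews earlier guarantees. Section~\ref{sec:basics} fixes notation and states two preliminary lemmas. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:small} shows that the noise cannot be too small, and Section~\ref{sec:conclusions} lists what remains open. Auxiliary proofs appear in the appendices.

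\section{Related Work}\label{sec:related}

Barvinok \cite{Bar95} and Pataki \cite{Pat98} showed that a solvable SDP with $m$ constraints has a solution whose rank $r$ satisfies $\binom{r+1}2\le m$. Burer \& Monteiro \cite{BM03,BM05} built their method on this fact. We group the later results by what they assume about the cost.

\subsection{Worst-Case and Generic Costs}

For worst-case Max-Cut costs, the factorization is benign when $p>n/2$ \cite{BVB20}. O'Carroll, Srinivas \& Vijayaraghavan \cite{OSV22} constructed spurious local minima for all $2\le p\le n/2$. Mei, Misiakiewicz, Montanari \& Oliveira \cite{MMMO17} showed that second-order critical points always have relative error $\cO(d/p)$. Our Lemma~\ref{lem:dual} is a dual form of their calculation.

Boumal, Voroninski \& Bandeira \cite{BVB16,BVB20} proved that $\binom{p+1}2>m$ suffices for almost every cost. Waldspurger \& Waters \cite{WW20} refined the argument with Sard's theorem and showed that it is essentially tight. We use the same parametrization of bad costs as these papers.

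\subsection{Smoothed Costs}

Bhojanapalli, Boumal, Jain \& Netrapalli \cite{BBJN18} and Pumir, Jelassi \& Boumal \cite{PJB18} analyzed randomly perturbed costs at rank $\tilde\Omega(\sqrt m)$. Cifuentes \& Moitra \cite{CM22} obtained polynomial-time guarantees at ranks arbitrarily close to the Barvinok--Pataki bound from above. These works are the closest to ours. They allow smaller noise and more general constraints than we do, and they treat approximate critical points. We know of no earlier guarantee at rank $o(\sqrt m)$ that allows an arbitrary $C_0$.

\subsection{Structured and Random Costs}

Constant rank suffices for synchronization problems with a strong planted signal; see \cite{BBV16,Ling26}. Wu \cite{Wu26} gives dimension-free rank bounds for costs of bounded rank-width. These results rely on special structure in $C$.

Amelunxen \& B\"urgisser \cite{AB15} expressed the distribution of the solution rank through tube formulas when all the data, including the constraints, are Gaussian. Our Jacobian calculation belongs to the same tradition. Ranks of Max-Cut solutions are also studied in \cite{BN26}. For $C_0=0$ and $d=1$, Hastings \cite{Has00} and Aspelmeier \& Moore \cite{AM04} predicted a solution rank of order $n^{2/5}$. According to this prediction, our exponent $3/7$ cannot be lowered below $2/5$.

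\section{Basics and Notation}\label{sec:basics}

This section records one deterministic fact about critical points and one probabilistic fact about the noise. Both are proved in Appendix~\ref{app:basics}.

\subsection{Notation}

We write $\Sym^n$ for the symmetric $n\times n$ matrices and $\ip AB=\tr(A^\top B)$. The Frobenius, operator and nuclear norms are $\fro\cdot$, $\op\cdot$ and $\|\cdot\|_*$. Eigenvalues are listed in \emph{increasing} order, $\lambda_1\le\dots\le\lambda_n$, and $x_+=\max\{x,0\}$. For a matrix or vector $M$ with $n$ rows, $M_{[k]}$ is its $k$th block of $d$ rows. The space $\cY\subset\Sym^n$ of block-diagonal matrices has dimension $m$, and $n\le m\le nd$. The symbol $\cO(\cdot)$ hides absolute constants only.

Put $E=C-C_0$ and $\beta=n/(2\sigma^2)$. The density $\varphi$ of $C$ is proportional to $\exp(-\beta\fro E^2/2)$, so
\begin{equation}\label{eq:density}
\log\frac{\varphi(C+H)}{\varphi(C)}=-\beta\ip EH-\frac\beta2\fro H^2 .
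\end{equation}
We also use the bound $\mathbb P\{\op W>3\}\le2e^{-n/4}$ \cite[Theorem II.11]{DS01}.

\subsection{Critical Points as Approximate Dual Solutions}

Let $U$ be feasible for \eqref{BM}. A matrix $\dot U\in\R^{n\times p}$ is \emph{tangent} if $\dot UU^\top+U\dot U^\top$ has zero diagonal blocks. The point $U$ is \emph{second-order critical} if there is a multiplier $Y\in\cY$ whose slack matrix $Z=C-Y$ satisfies
\begin{equation}\label{eq:socp}
ZU=0\qquad\text{and}\qquad\ip{\dot U}{Z\dot U}\ge0\quad\text{for all tangent }\dot U .
\end{equation}
Every local minimizer has this property \cite{BVB20,WW20}. The first condition gives $Y_{[kk]}=(CU)_{[k]}U_{[k]}^\top$, and therefore
\begin{equation}\label{eq:Ybound}
\fro Y\le\fro{CU}\le\sqrt n\,\op C .
\end{equation}

To produce tangent matrices, define an orthogonal projector $\cN$ on $\R^{n\times p}$ by
\[
(\cN w)_{[k]}=w_{[k]}U_{[k]}^\top U_{[k]} .
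\]
Since $U_{[k]}U_{[k]}^\top=I_d$, the matrix $w-\cN w$ is tangent for every $w$.

\begin{lemma}[Approximate dual feasibility]\label{lem:dual}
Let $U$ be second-order critical, with $p\ge2d$. Then $Z\succeq-(4d/p)\op C\,I$. If $\rank U<p$, then $Z\succeq0$ and $UU^\top$ solves \eqref{P}.
\end{lemma}

\subsection{The Bottom of the Spectrum}

Whatever the deterministic part may be, noise spreads the lowest eigenvalues at least as much as in the GOE itself.

\begin{lemma}[Spreading]\label{lem:spread}
There are absolute constants $c_1\in(0,1]$ and $n_1$ with the following property. For $n\ge n_1$, every fixed $B\in\Sym^n$, and every integer $i$ with $\sqrt n\le i\le n$,
\[
\mathbb P\Big\{\lambda_i(B+\sigma W)-\lambda_1(B+\sigma W)<c_1\sigma(i/n)^{2/3}\Big\}\le\exp\big(-c_1i^{7/3}n^{-1/3}\big).
\]
\end{lemma}

\section{Reinforced Costs and Approximate Complementarity}\label{sec:main}

We now state the main result.

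\begin{theorem}[Smoothed analysis of \eqref{BM}]\label{thm:main}
There is an absolute constant $K$ with the following property. Let $n\ge2$, draw $C$ from \eqref{eq:model}, and set
\[
p_0=K\,\sigma^{-1/2}\,d^{4/7}\,n^{3/7}\,(\log n)^{15/14}.
\]
With probability at least $1-\exp(-n^{6/7})$, both statements below hold.
\begin{enumerate}
\item For every $p\ge p_0$, every second-order critical point $U$ of \eqref{BM} is rank deficient, and $UU^\top$ solves \eqref{P}.
\item Every solution of \eqref{P} has rank less than $p_0$.
\end{enumerate}
\end{theorem}

Up to logarithms, $p_0/\sqrt m$ is of order $\sigma^{-1/2}(d/n)^{1/14}$. For Max-Cut, the theorem thus improves on the Barvinok--Pataki bound by a power of $n$ whenever $\sigma\ge n^{-1/7+\epsilon}$ for a fixed $\epsilon>0$. In particular, it applies when $C_0$ is one of the bad costs of \cite{WW20,OSV22}, scaled to unit norm.

\begin{remark}[Storage]
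For fixed $d$ and $\sigma$, the variable of \eqref{BM} needs only $\tilde{\cO}(n^{10/7})$ entries, in place of order $n^{3/2}$. By the second statement, the optimal storage $\Theta(m+nr_\star)$ of \cite{DYCTU}, where $r_\star$ is the solution rank, is also $\tilde{\cO}(n^{10/7})$. As in that paper, the problem data are not counted.
\end{remark}

The remainder of the section proves Theorem~\ref{thm:main}.

\subsection{Parameters}\label{sec:parameters}

Fix an integer $p$ with $p_0\le p\le n$. We will bound the probability that \eqref{BM} has a second-order critical point of rank $p$. Define
\begin{equation}\label{eq:parameters}
\begin{gathered}
j=\big\lceil K_1d^{3/7}n^{4/7}(\log n)^{3/7}\big\rceil,\qquad \eta=\tfrac12c_1\sigma(j/n)^{2/3},\\
\theta=160\,d/p,\qquad \gamma=\theta\big(1+\log(1+n)\big),\qquad t=\eta/\gamma .
\end{gathered}
\end{equation}
Here $K_1\ge2$ is an absolute constant with $c_1K_1^{7/3}\ge17$. We will control the spectrum of the slack matrix on the scale $\eta$, and the reinforcement will have norm at most $\gamma$.

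The constant $K$ is chosen last, and no implicit constant depends on it. When $K$ is large, the inequalities $p_0\le p\le n$ force $n$ to be large. They also give $p\ge2000d$, $\sigma\ge n^{-2}$, and $d\log n\le K^{-7/4}n$. Consequently,
\begin{equation}\label{eq:ranges}
\sqrt{2m}\le j\le n,\qquad m\le jp,\qquad n^{-3}\le\eta\le1,\qquad \beta\le n^5,\qquad\beta\eta^2\le j .
\end{equation}
The value of $p_0$ comes from the estimate
\begin{equation}\label{eq:budget}
\frac{jp\log n}{t}=\cO\big(\sigma^{-1}d\,j^{1/3}n^{2/3}\log^2n\big)
=\cO\big(\sigma^{-1}d^{8/7}n^{6/7}(\log n)^{15/7}\big)=\cO\Big(\frac{p^2}{K^2}\Big).
\end{equation}
Finally, for $Z\in\Sym^n$ put
\[
\varrho(Z)=\sum_{i=1}^n\frac1{\lambda_i(Z)_++\eta}.
\]
This quantity will appear in both the volume gain and the density loss, and the two occurrences will cancel.

\subsection{The Reinforcement Map}\label{sec:map}

Let $X$ be feasible for \eqref{P} with rank $p$, and let $\Pi$ be the orthogonal projector onto its range. The manifold of positive-semidefinite matrices of rank $p$ has tangent space
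\[
\tilde T_X=\{H\in\Sym^n:(I-\Pi)H(I-\Pi)=0\},\qquad\text{with}\qquad\tilde T_X^\perp=\{Z\in\Sym^n:ZX=0\}.
\]
If $Y\in\cY$ and $YX=0$, then the diagonal blocks of $YX$ show that $Y=0$. Thus $\cY\cap\tilde T_X^\perp=\{0\}$. By transversality, the feasible matrices of rank $p$ form a smooth manifold. Its tangent space $T_X=\tilde T_X\cap\cY^\perp$ has codimension $m$ in $\tilde T_X$. Its normal bundle
\[
\cM=\{(X,C):\ X\text{ feasible},\ \rank X=p,\ C=Y+Z,\ Y\in\cY,\ ZX=0\}
\]
has the same dimension as $\Sym^n$. The matrices $Y$ and $Z$ are smooth functions on $\cM$.

Define the \emph{reinforcement} of $X$ by
\[
G(X)=\theta\Pi+\theta\log(I+X).
\]
Equivalently, $G(X)=g(X)$, where $g(0)=0$ and $g(x)=\theta+\theta\log(1+x)$ for $x>0$. This matrix has the same range as $X$, and $0\preceq G(X)\preceq\gamma I$ because $\tr X=n$. We compare two smooth maps from $\cM$ to $\Sym^n$:
\[
\pi(X,C)=C\qquad\text{and}\qquad\pi'(X,C)=C-G(X).
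\]

\subsubsection{Injectivity}

The term $\theta\Pi$ repairs the dual infeasibility, and the logarithm supplies strict monotonicity.

\begin{lemma}\label{lem:injective}
The map $\pi'$ is injective on the subset of $\cM$ where $Z\succeq-\theta I$.
\end{lemma}

\begin{proof}
Put $\tilde Z=Z+\theta(I-\Pi)$. Since $Z\Pi=0$, we have $\tilde Z\succeq0$ and $\tilde ZX=0$. Moreover,
\[
\pi'(X,C)=Y-\theta I+\tilde Z-\theta\log(I+X).
\]
Suppose that $(X_1,C_1)$ and $(X_2,C_2)$ have the same image. Subtract the two formulas and take the inner product with $X_1-X_2\in\cY^\perp$:
\[
\theta\ip{\log(I+X_1)-\log(I+X_2)}{X_1-X_2}=-\ip{\tilde Z_1}{X_2}-\ip{\tilde Z_2}{X_1}\le0 .
\]
The map $X\mapsto\log(I+X)$ is the gradient of a strictly convex function, so $X_1=X_2$. Then $G(X_1)=G(X_2)$, and hence $C_1=C_2$.
\end{proof}

\subsubsection{The Two Jacobians}

Introduce two symmetric bilinear forms on $\tilde T_X$:
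\[
\cH(H,H')=2\tr(HZH'X^\dagger)\qquad\text{and}\qquad\Delta(H,H')=\ip{DG(X)[H]}{H'} .
\]
Here $X^\dagger$ is the pseudoinverse. Determinants of these forms always refer to their restrictions to $T_X$, in an orthonormal basis.

\begin{lemma}\label{lem:jacobian}
At each point of $\cM$, the absolute Jacobians of $\pi$ and $\pi'$ are $J_\pi=\kappa\,|\det\cH|$ and $J_{\pi'}=\kappa\,|\det(\cH+\Delta)|$, with a common factor $\kappa>0$.
\end{lemma}

\begin{proof}
Both differentials send a vertical tangent vector $(0,\dot C)$, where $\dot C\in T_X^\perp$, to $\dot C$. It therefore suffices to compute the induced maps on the quotient spaces, both of which we identify with $T_X$.

Let $(\dot X,\dot Y+\dot Z)$ be tangent to $\cM$. Differentiating $ZX=0$ gives $\dot Z\Pi=-Z\dot XX^\dagger$, and so $\Pi\dot Z\Pi=0$. Each $H\in T_X$ is orthogonal to $\dot Y$ and equals $\Pi H+H\Pi-\Pi H\Pi$. Hence
\[
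\ip{\dot Y+\dot Z}H=2\ip{\dot Z\Pi}H=-\cH(H,\dot X).
\]
The induced map is thus $-\cH$ for $\pi$, and $-(\cH+\Delta)$ for $\pi'$.
\end{proof}

Both forms are diagonal in a natural basis. Let $v_1,\dots,v_p$ be orthonormal eigenvectors of $X$, with eigenvalues $x_1\ge\dots\ge x_p>0$. Complete them to an orthonormal basis by eigenvectors $v_{p+1},\dots,v_n$ of $Z$, with eigenvalues $z_{p+1},\dots,z_n$. Write $H_{ab}=v_a^\top Hv_b$ and $g_a=g(x_a)$. Then
\begin{equation}\label{eq:forms}
\cH(H,H)=2\sum_{a\le p<i}\frac{z_i}{x_a}H_{ia}^2,\qquad
\Delta(H,H)=\sum_{a,b\le p}g[x_a,x_b]H_{ab}^2+2\sum_{a\le p<i}\frac{g_a}{x_a}H_{ia}^2 .
\end{equation}
The second identity is the Daleckii--Krein formula \cite[Theorem V.3.3]{Bha97}, applied to a smooth function that vanishes near $0$ and equals $g$ near $x_1,\dots,x_p$. The divided differences satisfy
\begin{equation}\label{eq:divided}
g[x_a,x_b]\ge\frac{\theta}{1+\max\{x_a,x_b\}} .
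\end{equation}
In particular, $\Delta$ is positive definite on $\tilde T_X$.

If $X=UU^\top$ with $U\in\R^{n\times p}$, then $T_X$ consists of the matrices $H=\dot UU^\top+U\dot U^\top$ with $\dot U$ tangent. Since $ZU=0$ and $U^\top X^\dagger U=I_p$,
\begin{equation}\label{eq:hessian}
\cH(H,H)=2\ip{\dot U}{Z\dot U}.
\end{equation}
So $U$ is second-order critical exactly when $\cH\succeq0$ on $T_X$.

\subsection{Analysis of the Volume}

Throughout this subsection, $U$ is a second-order critical point of rank $p$, $X=UU^\top$, $G=G(X)$, and $\op C\le4$. Lemma~\ref{lem:dual} gives $Z\succeq-\theta I\succeq-I$.

\subsubsection{Nearly Flat Directions}

Rearranging $X$ within its range costs nothing, except for the correction that restores the diagonal blocks. This correction is small on average.

\begin{lemma}\label{lem:flat}
There is a subspace of $T_X$ of dimension at least $p^2/4$ on which $\cH\preceq\Delta$.
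\end{lemma}

\begin{proof}
After multiplying $U$ on the right by an orthogonal matrix, we may assume that $Ue_a=\sqrt{x_a}\,v_a$. For $w\in\R^{n\times p}$ write $\Gamma(w)=wU^\top+Uw^\top$. Define a seminorm by
\[
|H|_X^2=\sum_{a,b\le p}\frac{H_{ab}^2}{1+\max\{x_a,x_b\}} .
\]
By \eqref{eq:forms} and \eqref{eq:divided}, $\Delta(H,H)\ge\theta|H|_X^2$. Since $v_a^\top wU^\top v_b=\sqrt{x_b}\,v_a^\top we_b$, we also have $|\Gamma(w)|_X\le2\fro w$.

For $a\le b\le p$ put $w_{ab}=\sqrt{(1+x_a)/x_a}\;v_be_a^\top$. For a coefficient vector $\xi=(\xi_{ab})_{a\le b}$ put $w(\xi)=\sum\xi_{ab}w_{ab}$. Then $Zw(\xi)=0$. Because $w_{ab}U^\top=\sqrt{1+x_a}\,v_bv_a^\top$ and $x_a\ge x_b$,
\[
|\Gamma(w(\xi))|_X^2\ge2\|\xi\|^2 .
\]

Next we bound the correction $\cN w(\xi)$. The block-diagonal matrix $D=6I-Y$ satisfies $D\succeq Z+2I\succeq I$. Consider the positive-semidefinite form $Q(\xi)=\ip{\cN w(\xi)}{D\,\cN w(\xi)}$. We have
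\[
\|U_{[k]}^\top U_{[k]}e_a\|^2=x_a\|(v_a)_{[k]}\|^2\qquad\text{and}\qquad
\sum_{a\le p}(1+x_a)\|(v_a)_{[k]}\|^2=\tr\Pi_{[kk]}+\tr X_{[kk]}\le2d .
\]
Also $v_b^\top Dv_b=6-v_b^\top Cv_b\le10$ for $b\le p$. Therefore
\[
\tr Q=\sum_{a\le b}\sum_k(1+x_a)\|(v_a)_{[k]}\|^2\,(v_b)_{[k]}^\top D_{[kk]}(v_b)_{[k]}\le2d\sum_{b\le p}v_b^\top Dv_b\le20dp .
\]
The form $Q$ has at least $p^2/2$ eigenvalues, and at most $p^2/4$ of them exceed $80d/p=\theta/2$. Hence $Q(\xi)\le\frac\theta2\|\xi\|^2$ on a subspace of dimension at least $p^2/4$.

For $\xi$ in this subspace, let $H=\Gamma\big(w(\xi)-\cN w(\xi)\big)\in T_X$. Since $p\ge2000d$, we have $\fro{\cN w(\xi)}^2\le Q(\xi)\le\|\xi\|^2/25$. Thus $|H|_X\ge(\sqrt2-\frac25)\|\xi\|\ge\|\xi\|$, and the linear map $\xi\mapsto H$ is injective. Finally, \eqref{eq:hessian} and $Zw(\xi)=0$ give
\[
\cH(H,H)=2\ip{\cN w(\xi)}{Z\,\cN w(\xi)}\le2Q(\xi)\le\theta\|\xi\|^2\le\Delta(H,H).\qedhere
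\]
\end{proof}

\subsubsection{The Total Expansion}

We now add the contribution of all the other directions.

\begin{lemma}\label{lem:volume}
If $t\ge100$, then
\[
J_{\pi'}\ge J_\pi\,\exp\Big(\varrho(Z)\tr G+\frac{p^2}8-\frac mt\Big).
\]
\end{lemma}

\begin{proof}
Let $0\le\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\cH$ on $T_X$ with respect to the inner product $\Delta$. If $\nu_1=0$, then $J_\pi=0$ and there is nothing to prove. Otherwise Lemma~\ref{lem:jacobian} gives $\log(J_{\pi'}/J_\pi)=\sum_k\log(1+1/\nu_k)$.

Let $h(\nu)=1/(\nu_++t)$. This function is nonincreasing, with values in $(0,1/t]$. For $\nu>0$ we have $\log(1+1/\nu)\ge1/(1+\nu)\ge h(\nu)$. By Lemma~\ref{lem:flat}, at least $p^2/4$ of the $\nu_k$ are at most $1$. Hence
\[
\log\frac{J_{\pi'}}{J_\pi}\ge\frac{p^2}4\Big(\log2-\frac1t\Big)+\sum_kh(\nu_k).
\]

Let $\tilde\nu_1\le\tilde\nu_2\le\cdots$ be the corresponding eigenvalues on $\tilde T_X$. By \eqref{eq:forms}, they consist of zeros and the numbers $z_i/g_a$ for $a\le p<i$. Cauchy interlacing gives $\nu_k\le\tilde\nu_{k+m}$. Since $tg_a\le\eta$,
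\[
\sum_kh(\nu_k)\ge\sum_{a\le p<i}\frac{g_a}{(z_i)_++\eta}-\frac mt=\Big(\varrho(Z)-\frac p\eta\Big)\tr G-\frac mt .
\]
To finish, note that $(p/\eta)\tr G\le p^2/t$ and that $\frac14(\log2-\frac1{100})-\frac1{100}>\frac18$.
\end{proof}

\subsection{Analysis of the Density}

The next lemma says that the density loss has the same leading term $\varrho(Z)\tr G$. It holds for all approximate dual solutions at once.

\begin{lemma}\label{lem:uniform}
There is a Borel set $\Omega\subset\Sym^n$ with $\mathbb P\{C\notin\Omega\}\le4e^{-n/4}$ such that every $C\in\Omega$ satisfies $\op C\le4$ and has the following property. Suppose that $Y\in\cY$, $\fro Y\le4\sqrt n$, and $Z=C-Y\succeq-\frac\eta2I$. Suppose that $0\preceq G\preceq\eta I$, $\rank G\le p$, and $ZG=0$. Then
\[
-\beta\ip EG\le\varrho(Z)\tr G+\cO(jp\log n).
\]
\end{lemma}

We first treat a fixed dual variable, and then pass to all $Y$ by approximate complementarity.

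\subsubsection{A Fixed Dual Variable}

Fix $\hat Y\in\cY$ and put $\hat Z=C-\hat Y$. Almost surely its eigenvalues $\hat\lambda_1,\dots,\hat\lambda_n$ are distinct. Let $\cI$ be a set of $q\ge1$ indices. Let $V\in\R^{n\times q}$ be an orthonormal basis for the span of the corresponding eigenvectors, and put $Z_V=V^\top\hat ZV$. For a compressed matrix $S\in\Sym^q$, define
\begin{equation}\label{eq:L}
L_\cI(S)=\frac{\varphi(C+VSV^\top)}{\varphi(C)}\prod_{i\notin\cI}\left|\frac{\det(\hat\lambda_iI-Z_V-S)}{\det(\hat\lambda_iI-Z_V)}\right| .
\end{equation}
Let $\Lambda_\cI(\hat Y)$ be the average of $L_\cI(sFF^\top)$, where $s$ is uniform on $[0,1]$ and $F$ is independent and uniform on the Frobenius ball of radius $n$ in $\R^{q\times p}$. By rotation invariance, this average does not depend on the basis $V$.

\begin{lemma}\label{lem:likelihood}
For every fixed $\hat Y$, we have $\mathbb E\sum_\cI\Lambda_\cI(\hat Y)\le2^n$.
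\end{lemma}

The reason is that $L_\cI(S)$ is a likelihood ratio. Appendix~\ref{app:main} gives the details.

\subsubsection{Proof of Lemma~\ref{lem:uniform}}

\emph{Step 1: The good event.} Put $\tau=n^{-7}$. Fix a $\tau^2$-net, in the Frobenius norm, of the ball of radius $4\sqrt n$ in $\cY$. We can choose it with at most $(1+8\sqrt n/\tau^2)^m\le n^{15m}$ points. Let $\Omega$ be the event that $\op W\le3$ and that, for every $\hat Y$ in the net, $\hat Z$ has distinct eigenvalues and
\begin{align}
\hat\lambda_i-\hat\lambda_1&\ge2\eta\,(i/j)^{2/3}&&\text{for all }j\le i\le n,\label{eq:good1}\\
\Lambda_\cI(\hat Y)&\le n^{16m}&&\text{for all }\cI.\label{eq:good2}
\end{align}
By the choice of $K_1$, we have $c_1j^{7/3}n^{-1/3}\ge17m\log n$. So Lemma~\ref{lem:spread} and a union bound show that \eqref{eq:good1} fails with probability at most $n^{1-2m}\le e^{-n}$. By Lemma~\ref{lem:likelihood} and Markov's inequality, \eqref{eq:good2} fails with probability at most $2^nn^{-m}\le e^{-n}$. This proves the probability bound.

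\smallskip
\emph{Step 2: Round the dual variable.} Let $C\in\Omega$, and let $Y,Z,G$ be as in the lemma. We may assume $G\ne0$. Choose a net point with $\fro{\hat Y-Y}\le\tau^2$. Then $\hat\lambda_1\ge-\eta$, so \eqref{eq:good1} gives $\hat\lambda_i\ge\eta(i/j)^{2/3}$ for $i\ge j$. It follows that
\begin{equation}\label{eq:counts}
\#\{i:\hat\lambda_i\le4\eta\}\le8j\qquad\text{and}\qquad\sum_{\hat\lambda_i>4\eta}\frac{\eta^2}{\hat\lambda_i^2}\le j+\sum_{i>j}\Big(\frac ji\Big)^{4/3}\le4j .
\end{equation}
Take $\cI=\{i:|\hat\lambda_i|\le\tau\}$, with $q$ and $V$ as above. We have $q\ge1$ because $Z$ is singular, and $q\le j$ because $\tau<\eta$.

\smallskip
\emph{Step 3: Compress.} Write $G=F_0F_0^\top$ with $F_0\in\R^{n\times p}$. Then $ZF_0=0$ and $\fro{F_0}\le\sqrt n$. The eigenvalues of $\hat Z$ outside $\cI$ exceed $\tau$ in magnitude, so we obtain the approximate complementarity bound
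\[
\fro{(I-VV^\top)F_0}\le\frac{\fro{\hat ZF_0}}\tau=\frac{\fro{(\hat Z-Z)F_0}}\tau\le\tau\sqrt n .
\]
The ball of radius $\tau$ about $V^\top F_0$ lies in the ball of radius $n$ and occupies a fraction $n^{-8qp}$ of it. By \eqref{eq:good2}, the small ball contains a matrix $F$ with $\int_0^1L_\cI(sFF^\top)\,ds\le n^{16m+8qp}$. Jensen's inequality and $m\le jp$ give
\begin{equation}\label{eq:upper}
\int_0^1\log L_\cI(sFF^\top)\,ds\le24\,jp\log n .
\end{equation}
Put $\hat G=VFF^\top V^\top$. Since $\fro{VF-F_0}\le2\tau\sqrt n$, we have
\begin{equation}\label{eq:close}
\|\hat G-G\|_*\le6n^{-6},\qquad\op{\hat G}\le2\eta,\qquad\rank\hat G\le p .
\end{equation}

\smallskip
\emph{Step 4: Expand the logarithm.} For $S=sFF^\top$, the $i$th factor in the product \eqref{eq:L} is $|\det(I_p-sM_i)|$, where $M_i=F^\top(\hat\lambda_iI-Z_V)^{-1}F$ is symmetric. Its logarithm integrates to $\tr\psi(M_i)$, where
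\[
\psi(u)=\int_0^1\log|1-su|\,ds .
\]
For $u\le0$ we have $\psi(u)\ge0$. For $0\le u\le1$,
\[
\psi(u)=-\sum_{k\ge1}\frac{u^k}{k(k+1)}\ge-\frac u2-\frac{u^2}2 .
\]
For $u>1$ we have $\psi(u)=-1+\frac{u-1}u\log(u-1)$. In all cases $\psi(u)\ge-2$.

If $\hat\lambda_i\le4\eta$, we use $\tr\psi(M_i)\ge-2p$. If $\hat\lambda_i>4\eta$, then $0\preceq M_i\preceq F^\top F/(\hat\lambda_i-\tau)$ and $\op{M_i}\le3\eta/\hat\lambda_i\le1$. In that case, since $\tr\hat G\le2p\eta$,
\[
\tr\psi(M_i)\ge-\frac{\tr\hat G}{2(\hat\lambda_i-\tau)}-\frac{9p\eta^2}{2\hat\lambda_i^2}\ge-\frac{\tr\hat G}{2(\hat\lambda_i+\eta)}-\frac{8p\eta^2}{\hat\lambda_i^2}.
\]
By \eqref{eq:density}, the logarithm of the first factor in \eqref{eq:L} integrates to $-\frac\beta2\ip E{\hat G}-\frac\beta6\fro{\hat G}^2$. Here $\beta\fro{\hat G}^2\le4p\beta\eta^2\le4jp$. Summing these bounds with the help of \eqref{eq:counts}, we get
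\[
\int_0^1\log L_\cI(sFF^\top)\,ds\ge-\frac\beta2\ip E{\hat G}-\frac12\varrho(\hat Z)\tr\hat G-\cO(jp).
\]
Comparison with \eqref{eq:upper} yields $-\beta\ip E{\hat G}\le\varrho(\hat Z)\tr\hat G+\cO(jp\log n)$.

It remains to replace $(\hat G,\hat Z)$ by $(G,Z)$. We have $\beta\op E\le3n^5$, $\varrho(\hat Z)\le n^4$, and $\tr G\le n$. Weyl's inequality gives $|\varrho(\hat Z)-\varrho(Z)|\le n\tau^2/\eta^2\le n^{-7}$. By \eqref{eq:close}, the replacement changes each side by $\cO(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $p$ as in Section~\ref{sec:parameters}. Let $\cB$ be the Borel set of pairs $(X,C)\in\cM$ such that $C\in\Omega$ and $\cH\succeq0$ on $T_X$. A cost in $\Omega$ has a second-order critical point of rank $p$ exactly when it lies in $\pi(\cB)$. For $f=\pi$ and for $f=\pi'$, the area formula \cite[Section 3.2]{Fed69} reads
\begin{equation}\label{eq:area}
\int_\cB(\varphi\circ f)\,J_f=\int_{\Sym^n}\varphi(C)\,\#\big(\cB\cap f^{-1}(C)\big)\,dC .
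\end{equation}

Suppose first that $\binom{p+1}2>m$; this is the case covered by \cite{BVB20}. Then $T_X$ contains a nonzero matrix $H=\Pi H\Pi$. This matrix lies in the kernel of $\cH$, so $J_\pi=0$ and $\pi(\cB)$ is a null set.

Now suppose that $\binom{p+1}2\le m$. Then $p\le j$ by \eqref{eq:ranges}, so \eqref{eq:budget} gives $1/t=\cO(K^{-2})$. Hence $t\ge100$ when $K$ is large.

Let $(X,C)\in\cB$ and $G=G(X)$. By \eqref{eq:Ybound} and Lemma~\ref{lem:dual}, $\fro Y\le4\sqrt n$ and $Z\succeq-\theta I\succeq-\frac\eta2I$. So Lemma~\ref{lem:uniform} applies to the matrix $tG$. We also have $\beta\fro G^2\le p\beta\eta^2/t^2\le jp/t$. By \eqref{eq:density},
\[
\log\frac{\varphi(C-G)}{\varphi(C)}=\beta\ip EG-\frac\beta2\fro G^2\ge-\varrho(Z)\tr G-\cO\Big(\frac{jp\log n}t\Big).
\]
Combine this bound with Lemma~\ref{lem:volume}. The terms $\varrho(Z)\tr G$ cancel. By \eqref{eq:budget} and $m\le jp$, the remaining errors are $\cO(p^2/K^2)$. For large $K$ we conclude that
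\[
(\varphi\circ\pi')\,J_{\pi'}\ge e^{p^2/16}\,(\varphi\circ\pi)\,J_\pi\qquad\text{on }\cB .
\]
By Lemma~\ref{lem:injective}, $\pi'$ is injective on $\cB$. Two applications of \eqref{eq:area} now give
\[
\mathbb P\{C\in\pi(\cB)\}\le\int_\cB(\varphi\circ\pi)J_\pi\le e^{-p^2/16}\int_\cB(\varphi\circ\pi')J_{\pi'}\le e^{-p^2/16}.
\]

Finally, sum over the integers $p\in[p_0,n]$. If there are none, the failure probability is zero. Otherwise $n$ is large, and the failure probability is at most
\[
n\big(4e^{-n/4}+e^{-p_0^2/16}\big)\le\exp(-n^{6/7}).
\]
For $p>n$, every $U$ is rank deficient. So, outside the failure event, no $p\ge p_0$ admits a second-order critical point of rank $p$. Lemma~\ref{lem:dual} gives the first statement.

A solution of \eqref{P} with rank $r$ has a factor $U\in\R^{n\times r}$ of rank $r$. This factor is a global minimizer of \eqref{BM} with $p=r$, and hence it is second-order critical. Therefore $r<p_0$, which is the second statement. \qed

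\section{Small Noise}\label{sec:small}

Some dependence on $\sigma$ is unavoidable. The next result shows that noise of polynomially small size can leave the solution rank at the Barvinok--Pataki scale. The factorization cannot be benign at any smaller rank.

\begin{proposition}\label{prop:small}
Let $d=1$ and $n=R^2$ for an integer $R\ge2$. There is a cost $C_0$ with $\op{C_0}=1$ for which the following holds. If $\sigma\le n^{-1/4}/200$, then with probability at least $1-3e^{-n/8}$, every solution of \eqref{P} has rank at least $\sqrt n/2$.
\end{proposition}

\begin{proof}
Let the rows $a_1,\dots,a_n$ of $U_0\in\R^{n\times R}$ be the unit vectors $e_k$ and $(e_k\pm e_l)/\sqrt2$ for $k<l$. Direct calculation gives $U_0^\top U_0=RI$ and
\begin{equation}\label{eq:frame}
\sum_i(a_i^\top Ma_i)^2\ge\fro M^2\qquad\text{for all }M\in\Sym^R .
\end{equation}
Put $V=U_0/\sqrt R$, $C_0=I-VV^\top$, and $X_0=U_0U_0^\top$. We have $\mathbb E\fro{V^\top WV}^2=R(R+1)/n\le3/2$. By Gaussian concentration, the bounds $\fro{V^\top WV}\le2$ and $\op W\le3$ both hold with the stated probability. Assume that they do.

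Consider a feasible $X=UU^\top$ with $\ip CX\le\ip C{X_0}$ and $\epsilon:=\ip{C_0}X\le R/2$. Write $U=U_0B+U_1$ with $V^\top U_1=0$, so that $\fro{U_1}^2=\epsilon$. The rows of $U$ are unit vectors. Hence the numbers $s_i=\|B^\top a_i\|$ satisfy $\sum_i(s_i-1)^2\le\epsilon$.

Suppose that $\|B^\top e_k\|>2\sqrt2$ for some $k$. For each $l\ne k$, one of the two rows indexed by $\{k,l\}$ would then have $s_i>2$. This would force $\epsilon>R-1$, which is impossible. Thus $s_i\le4$ for all $i$, and \eqref{eq:frame} gives
\begin{equation}\label{eq:BB}
\fro{BB^\top-I}^2\le\sum_i(s_i^2-1)^2\le25\epsilon .
\end{equation}
Since $X-X_0=U_0(BB^\top-I)U_0^\top+U_1U^\top+U_0BU_1^\top$, we obtain
\[
\epsilon\le\sigma\ip W{X_0-X}\le\sigma\big(10R\sqrt\epsilon+6\sqrt{n\epsilon}\big)=16\sigma R\sqrt\epsilon .
\]
Therefore $\epsilon\le256\sigma^2R^2\le R/150$.

Now let $X$ solve \eqref{P}. Every point of the segment from $X_0$ to $X$ has objective value at most $\ip C{X_0}$. By the bound just proved, none of these points has $\epsilon=R/2$. Since $\epsilon=0$ at $X_0$, the solution has $\epsilon<R/2$, and hence $\epsilon\le R/150$. By \eqref{eq:BB}, the matrix $BB^\top$ has at most $R/6$ zero eigenvalues. So $\rank X\ge\rank B\ge R/2$.
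\end{proof}

\section{Conclusions}\label{sec:conclusions}

For Max-Cut and Orthogonal-Cut SDPs, the Barvinok--Pataki bound does not govern the Burer--Monteiro method once the cost is noisy. With blocks of fixed size and Gaussian noise of fixed relative size, rank $\tilde{\cO}(n^{3/7})$ suffices around every cost. The proof turns approximate complementarity from a bound on storage into a bound on the size of a net.

Three questions remain open. First, we have not found the optimal exponent; the prediction for pure noise suggests $2/5$. Second, for Max-Cut, our results locate the noise level at which the Barvinok--Pataki scale breaks down only between $n^{-1/4}$ and $n^{-1/7}$, up to logarithms. Third, we treat exact critical points, so we obtain no bound on running time. A version for approximate critical points, as in \cite{PJB18,CM22}, would supply one.

\appendix

\section{Lemmas for Section~\ref{sec:basics}}\label{app:basics}

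\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $Zx=\lambda x$ with $\|x\|=1$, and put $w_a=xe_a^\top$ for $a\le p$. Each $U_{[k]}^\top U_{[k]}$ is an orthogonal projector of rank $d$. Hence
\[
\sum_a\fro{\cN w_a}^2=d\qquad\text{and}\qquad\sum_a\ip{\cN w_a}{Y\cN w_a}=d\,x^\top Yx=d\,(x^\top Cx-\lambda).
\]
It follows that $\sum_a\ip{\cN w_a}{Z\cN w_a}\le2d\op C+d\lambda$. Also $\ip{w_a}{Z\cN w_a}=\lambda\fro{\cN w_a}^2$. Apply \eqref{eq:socp} to each $w_a-\cN w_a$ and sum:
\[
0\le p\lambda-2d\lambda+2d\op C+d\lambda .
\]
Thus $\lambda\ge-2d\op C/(p-d)\ge-4d\op C/p$.

The second claim is standard \cite{BM05,BVB20}. If $Uz=0$ for a unit vector $z$, then $xz^\top$ is tangent for every $x$. So \eqref{eq:socp} gives $Z\succeq0$. For feasible $X$ we then have $\ip C{X-UU^\top}=\ip ZX\ge0$.
\end{proof}

The next proof uses the monotonicity of gaps under Dyson Brownian motion. This device appears in Tsai's work \cite{Tsa16}; we include the short argument.

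\begin{proof}[Proof of Lemma~\ref{lem:spread}]
By scaling we may take $\sigma=1$. We first reduce to $B=0$. Suppose that $B$ has distinct eigenvalues, and start the system
\[
d\mu_k=\sqrt{2/n}\;db_k+\frac1n\sum_{l\ne k}\frac{ds}{\mu_k-\mu_l}
\]
at the spectrum of $B$. Here the $b_k$ are independent Brownian motions. The system has a unique strong solution, the particles never collide, and at time $s=1$ they have the law of the spectrum of $B+W$ \cite[Theorem 4.3.2 and Lemma 4.3.3]{AGZ10}.

The gap $\delta_k=\mu_{k+1}-\mu_k$ has drift
\[
a_k(\delta)=\frac1n\Big(\frac2{\delta_k}-\sum_{l\ne k,k+1}\frac{\delta_k}{(\mu_{k+1}-\mu_l)(\mu_k-\mu_l)}\Big).
\]
Each denominator in the sum is a product of two sums of gaps. Hence $\partial a_k/\partial\delta_l\ge0$ for $l\ne k$, throughout the positive orthant.

Run a second copy from the spectrum of $\epsilon B$, where $0<\epsilon<1$, with the same Brownian motions. Call its gaps $\delta'$. The noise cancels in $u=\delta-\delta'$, so
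\[
\dot u=A(s)u,\qquad\text{where}\qquad A(s)=\int_0^1Da\big(\delta'(s)+r\,u(s)\big)\,dr .
\]
The matrix $A(s)$ is continuous in $s$ and has nonnegative off-diagonal entries. Such a linear system preserves the nonnegative orthant, and $u(0)\ge0$. Thus $\lambda_i-\lambda_1$ for $B+W$ stochastically dominates the same quantity for $\epsilon B+W$. Let $\epsilon\to0$, and approximate a general $B$ by matrices with distinct eigenvalues. It remains to treat $B=0$.

Put $\ell=\lfloor i/2\rfloor$ and
\[
f(W)=\frac1\ell\sum_{k=1}^\ell\big(\lambda_{k+\ell}(W)-\lambda_k(W)\big)\le\lambda_i(W)-\lambda_1(W).
\]
Let $\omega_k$ be the $k/n$ quantile of the semicircle law on $[-2,2]$. Eigenvalue rigidity \cite[Theorem 2.2]{EYY12} implies that $\max_k|\lambda_k(W)-\omega_k|\le n^{-1/2}$ with probability tending to one. The semicircle density is $\cO((\ell/n)^{1/3})$ on $[-2,\omega_{2\ell}]$. Hence $\omega_{k+\ell}-\omega_k\ge4c\,(i/n)^{2/3}$ for $k\le\ell$, with an absolute constant $c>0$. Since $(i/n)^{2/3}\ge n^{-1/3}$, the median of $f$ is at least $2c\,(i/n)^{2/3}$ for large $n$.

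By the Hoffman--Wielandt inequality, $f$ is $\sqrt{2/\ell}$-Lipschitz in the Frobenius norm. The matrix $W$ is $\sqrt{2/n}$ times a standard Gaussian element of $\Sym^n$. Gaussian concentration about the median gives
\[
\mathbb P\{f<c\,(i/n)^{2/3}\}\le\exp\big(-c^2n\ell\,(i/n)^{4/3}/8\big).
\]
The claim follows for a small enough $c_1$.
\end{proof}

\section{Lemma for Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:likelihood}]
We use Weyl's integration formula \cite[Section 4.1]{AGZ10}. Up to a constant, Lebesgue measure on $\Sym^k$ is the image of $\prod_{a<b}|\mu_a-\mu_b|\,d\mu\,dO$ under the map $(\mu,O)\mapsto O\,\mathrm{diag}(\mu)O^\top$. Here $\mu\in\R^k$ is unordered, and $dO$ is Haar measure on the orthogonal group.

Fix $q$. Given $C$, choose $\cI$ uniformly among the sets of size $q$. Choose uniformly random orthonormal bases $V$ and $V_\perp$ for the corresponding eigenspace and its orthogonal complement. Put $O=[V\ V_\perp]$, $Z_1=V^\top\hat ZV$, and $Z_2=V_\perp^\top\hat ZV_\perp$.

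Apply Weyl's formula in dimension $n$. The Vandermonde product splits into the product for $Z_1$, the product for $Z_2$, and the cross terms. Weyl's formula in dimensions $q$ and $n-q$ absorbs the first two into $dZ_1$ and $dZ_2$. Hence, with respect to $dO\,dZ_1\,dZ_2$, the triple $(O,Z_1,Z_2)$ has probability density
\[
\Phi(O,Z_1,Z_2)=\mathrm{const}\cdot\varphi\big(\hat Y+O(Z_1\oplus Z_2)O^\top\big)\prod_{i=1}^{n-q}\big|\det\big(\lambda_i(Z_2)I-Z_1\big)\big| .
\]
For fixed $S\in\Sym^q$, definition \eqref{eq:L} says that
\[
L_\cI(S)=\frac{\Phi(O,Z_1+S,Z_2)}{\Phi(O,Z_1,Z_2)} .
\]
Lebesgue measure $dZ_1$ is translation invariant, so $\mathbb E\,L_\cI(S)\le1$. Average over $S=sFF^\top$ and undo the random choice of $\cI$ to obtain
\[
\mathbb E\sum_{|\cI|=q}\Lambda_\cI(\hat Y)\le\binom nq .
\]
Summing over $q$ completes the proof.
\end{proof}

\end{document}
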